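\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{rmk}[defi]{Remark}
\newtheorem{notat}[defi]{Notation}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}

\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thm2}{Theorem}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Seq}{\mathit{Seq}}
\newcommand{\Operad}{\mathit{Operad}}
\newcommand{\Bimod}{\mathit{Bimod}}
\newcommand{\Lmod}{\mathit{Lmod}}
\newcommand{\Rmod}{\mathit{Rmod}}
\newcommand{\Op}{\mathit{Op}}
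\newcommand{\End}{\mathit{End}}

\title{From a lifting property to Swiss-Cheese algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of Ducoulombier's theorem identifying a pair of derived mapping spaces of bimodules with an explicit algebra over the Swiss-Cheese operad $\SC_1$. Both the loop space and the relative loop space are treated. The proof rests on one lifting property, obtained from the endomorphism operad of a fibration of right modules. It needs no explicit resolution and no tower of fibrations.
\end{abstract}

\section*{Introduction}

In their work on long knots, Dwyer and Hess \cite{DH} and Turchin \cite{Tur} show that a derived mapping space of bimodules over the non-symmetric associative operad is the loop space of a derived mapping space of operads. Ducoulombier \cite{Duc19} extends this to symmetric topological operads. For a map $O\to R$ with $O$ well pointed and $\Sigma$-cofibrant and $R(1)$ contractible, he obtains
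\begin{equation}\label{absolute}
\Bimod_O^h(O\,;R)\simeq\Omega\Operad^h(O\,;R).
\end{equation}
In \cite{Duc18}, he completes this loop space into a Swiss-Cheese algebra. A pointed map $Y\to X$ with homotopy fibre $\Omega(X\,;Y)$ gives an $\SC_1$-algebra $(\Omega X\,;\Omega(X\,;Y))$, by concatenation of paths. An operad $O'$ with colours $\{o\,;c\}$ has a closed part $O'_c$ and a bimodule $\cR(O')$ of operations from $c$ to $o$, and the functor $\cR$ has a left adjoint $\cL$. With this notation, recalled in Section \ref{secSC}, we prove the following.

\begin{thm2}[Theorem \ref{main}]
Let $O$ be a $\Sigma$-cofibrant operad and let $\eta:\cL(O)\to O'$ be a map in $\Op[O\,;O]$. Suppose that $O'_c(1)$ is weakly contractible. Then the pair
$$
\big(\,\Bimod_O^h(O\,;O'_c)\ ;\ \Bimod_O^h(O\,;\cR(O'))\,\big)
$$
is weakly equivalent to the $\SC_1$-algebra
$$
\Big(\,\Omega\Operad^h(O\,;O'_c)\ ;\ \Omega\big(\Operad^h(O\,;O'_c)\,;\Op[O\,;\emptyset]^h(\cL(O)\,;O')\big)\Big).
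$$
\end{thm2}

\noindent This is the main theorem of \cite{Duc18}, without the assumptions that $O$ is well pointed and that $O(1)$ is contractible. (The second assumption is already absent from \eqref{absolute} in \cite{Duc19}.) As in \cite{Duc18}, the first pair is regarded as a pair of spaces. Our equivalence also respects the canonical map from the first space of each pair to the second. We do not discuss the truncated variants.

The original proof takes its first component from \cite{Duc19}. For the second, it builds Boardman--Vogt resolutions of bimodules and compares towers of fibrations twice. Ducoulombier, Turchin and Willwacher \cite{DTW} prove a related relative delooping, again with explicit resolutions. Two other approaches are known for the first component. Dwyer and Hess reduce it to a property of a derived enveloping operad, which they check with a Hochschild resolution and a study of coproducts of operads. Hoang \cite{Hoa1,Hoa2} carries their method over to symmetric simplicial operads. Batanin and De Leger \cite{BDL} treat the non-symmetric associative case through the cofinality of a map of polynomial monads.

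Here we take any cofibrant replacement $Q$ of $O$, and any cofibrant replacement $B$ of $Q$ as a pointed bimodule. We consider the triples formed by two operadic maps $Q\to R$ and a pointed bimodule map from $B$ to the resulting bimodule $R$. The one substantial step is Proposition \ref{lift}, which lifts such triples along fibrations of operads. It shows that the triples form a path space for $\Operad(Q\,;R)$, and this gives \eqref{absolute}. It also shows that $B$ is cofibrant as a right module. The second component then follows from Ken Brown's lemma. Beyond general facts about modules and model categories, we only use the two results of Berger and Moerdijk stated in Theorem \ref{BM}.

Several ingredients are borrowed. Transferring a structure through the endomorphism operad of a map is a technique of Rezk \cite{Rez} and Berger and Moerdijk \cite{BM03}. Pointed bimodules are central in \cite{DH,Hoa2}, and Dwyer and Hess point out that endomorphism objects of right modules underlie their theorem. Chen, Malin and Salvatore \cite{CMS} use such endomorphism operads to turn bimodules into equivalences of operads. The idea of resolving $\cL(O)$ by applying $\cL$ to a cofibrant ($O$-$Q$) bimodule comes from \cite{Duc18}. The change of operads in Proposition \ref{change}(ii) can also be deduced from \cite[Theorem 2.19]{DFT}; we prove it directly. Our contribution is the lifting argument and the deduction of the whole theorem from it.

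\begin{plan}
The \textit{first section} fixes the notation and contains two lemmas on modules. The \textit{second section} proves the lifting property, constructs the path space and passes from $Q$ to $O$. The \textit{third section} resolves $\cL(O)$ and proves the main theorem.
\end{plan}

\begin{conv}
Spaces are compactly generated and weakly Hausdorff, with the model structure given by Serre fibrations and weak homotopy equivalences \cite[Section 2.4]{Hov}. Operads are symmetric, with no restriction in arities $0$ and $1$. As in \cite{Duc18}, $\emptyset$ denotes the initial operad. Composition of maps is written by juxtaposition.
\end{conv}

\section{Modules and bimodules over topological operads}

\subsection{Sequences, operads and bimodules}

We refer to \cite{Fre,Rez} for this subsection. A \textit{sequence} is a family of right $\Sigma_n$-spaces $M(n)$, $n\geq0$. The category $\Seq$ of sequences has two products,
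$$
(M\otimes N)(n)=\coprod_{k+l=n}\big(M(k)\times N(l)\big)\times_{\Sigma_k\times\Sigma_l}\Sigma_n
\qquad\text{and}\qquad
M\circ N=\coprod_{k\geq0}M(k)\times_{\Sigma_k}N^{\otimes k}.
$$
Operads are the monoids for $\circ$. A \textit{($P$-$Q$) bimodule} is a sequence with commuting actions $P\circ M\to M$ and $M\circ Q\to M$, written $a(x_1,\ldots,x_k)$ and $x\circ^iy$. The left action includes a map $P(0)\to M(0)$. We denote the category by $\Bimod_{P\text{-}Q}$, and we put
$$
\Bimod_Q=\Bimod_{Q\text{-}Q},\qquad \Lmod_P=\Bimod_{P\text{-}\emptyset},\qquad \Rmod_Q=\Bimod_{\emptyset\text{-}Q}.
$$

The product $\otimes$ makes $\Rmod_Q$ a closed symmetric monoidal category. The right module $Q^{\otimes n}$ is free on one generator of arity $n$:
\begin{equation}\label{yoneda}
\Rmod_Q(Q^{\otimes n}\,;M)\cong M(n).
\end{equation}
A right module $M$ has an \textit{endomorphism operad} $\End(M)(n)=\Rmod_Q(M^{\otimes n}\,;M)$. Making $M$ into a ($P$-$Q$) bimodule amounts to choosing an operadic map $P\to\End(M)$.

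Restricting the left or the right action along an operadic map $Q\to O$ has a left adjoint, $O\circ_Q-$ or $-\circ_QO$ respectively. These are reflexive coequalizers, computed in $\Seq$. In particular, the underlying left module of $O\circ_QM$ depends only on the underlying left module of $M$, and likewise on the right.

\subsection{The model category structures}

\begin{thm}[Berger--Moerdijk]\label{BM}
\leavevmode
\begin{itemize}
\item[(i)] \cite[Theorem 2.1]{BM07} The algebras over a coloured topological operad form a model category in which fibrations and weak equivalences are defined componentwise. It is cofibrantly generated by the free algebra maps on the generating (acyclic) cofibrations of spaces.
\item[(ii)] \cite[Proposition 4.3]{BM03} A cofibrant operad is $\Sigma$-cofibrant, that is, cofibrant in $\Seq$.
\end{itemize}
\end{thm}

Part (i) provides the usual model structures on sequences, bimodules, operads and $\{o\,;c\}$-operads, and hence on their undercategories. Let $\mathcal C$ be one of these categories. All its objects are fibrant. For a space $K$, the object $M^K$ is defined componentwise, and maps $K\to\mathcal C(A\,;M)$ correspond to maps $A\to M^K$. Thus, for a cofibration $A\to A'$ and a fibration $M\to N$, the map
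\begin{equation}\label{SM7}
\mathcal C(A'\,;M)\longrightarrow\mathcal C(A'\,;N)\times_{\mathcal C(A\,;N)}\mathcal C(A\,;M)
\end{equation}
is a Serre fibration, acyclic if one of the two given maps is. Indeed, by adjunction this reduces to the same property for spaces.

We often use Ken Brown's lemma \cite[Lemma 1.1.12]{Hov}: a left Quillen functor preserves weak equivalences between cofibrant objects. The functors $O\circ_Q-$ and $-\circ_QO$ are left Quillen, on modules and on bimodules, since restriction preserves fibrations and weak equivalences. The derived mapping space $\mathcal C^h(A\,;M)$ is $\mathcal C(A^c\,;M)$ for a cofibrant replacement $A^c$ of $A$. By \eqref{SM7} and Brown's lemma, its weak homotopy type does not depend on $A^c$.

\begin{lmm}\label{tensor}
In $\Rmod_Q$, the tensor powers of a cofibrant object are cofibrant. The tensor powers of an acyclic cofibration between cofibrant objects are acyclic cofibrations.
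\end{lmm}

\begin{proof}
By \eqref{yoneda}, the generating (acyclic) cofibrations are the maps $i\times Q^{\otimes n}$, with $i$ a generating (acyclic) cofibration of spaces. The pushout product of $i\times Q^{\otimes m}$ and $i'\times Q^{\otimes n}$ is $(i\mathbin{\square}i')\times Q^{\otimes(m+n)}$, where $i\mathbin{\square}i'$ is the pushout product of spaces. So $\Rmod_Q$ satisfies the pushout product axiom \cite[Corollary 4.2.5]{Hov}. Since the unit $Q^{\otimes0}$ is cofibrant, both claims follow by induction on the exponent.
\end{proof}

\begin{lmm}\label{left}
If $Q$ is $\Sigma$-cofibrant, then a cofibrant ($P$-$Q$) bimodule is cofibrant as a left $P$-module.
\end{lmm}

\begin{proof}
For a left $P$-module $N$, put $N^\sharp(n)=\Seq(Q^{\otimes n}\,;N)$. View $y\in Q(m)$ as a map $Q^{\otimes m}\to Q$ by \eqref{yoneda}, and $a\in P(k)$ as a map $N^{\otimes k}\to N$. Then $N^\sharp$ is a ($P$-$Q$) bimodule, with
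$$
\psi\circ^iy=\psi\,(id^{\otimes(i-1)}\otimes y\otimes id^{\otimes(n-i)})
\qquad\text{and}\qquad
a(\psi_1,\ldots,\psi_k)=a\,(\psi_1\otimes\cdots\otimes\psi_k).
$$
Let $M$ be a bimodule, and let $\hat x:Q^{\otimes n}\to M$ classify $x\in M(n)$. Maps of sequences $\varphi:M\to N$ correspond bijectively to right module maps $M\to N^\sharp$, by $x\mapsto\varphi\hat x$; the inverse is evaluation at the generator. The point $a(x_1,\ldots,x_k)$ is classified by $a\,(\hat x_1\otimes\cdots\otimes\hat x_k)$, so this bijection matches the left module maps on both sides. Hence $(-)^\sharp$ is right adjoint to the forgetful functor $\Bimod_{P\text{-}Q}\to\Lmod_P$.

By Lemma \ref{tensor} applied to $\Rmod_\emptyset=\Seq$, each $Q^{\otimes n}$ is a cofibrant sequence. So $(-)^\sharp$ preserves acyclic fibrations by \eqref{SM7}, and its left adjoint preserves cofibrant objects.
\end{proof}

\section{A path space for the space of operadic maps}

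Throughout this section, $Q$ is a cofibrant operad.

\subsection{The lifting property}

\begin{const}\label{B}
A bimodule is \textit{pointed} if it has a chosen point in arity $1$. Equivalently, it is equipped with a map from the free bimodule $Q\circ Q$. In $\Bimod_Q$, we factor the multiplication of $Q$ as a cofibration followed by a weak equivalence:
$$
Q\circ Q\longrightarrow B\overset{\varepsilon}{\longrightarrow}Q.
$$
Then $B$ is a cofibrant bimodule with a base point $e\in B(1)$. Pointed maps out of $B$ lift along acyclic fibrations of pointed bimodules. The maps
$$
\lambda:Q\to B,\quad x\mapsto x(e,\ldots,e),\qquad\text{and}\qquad \lambda':Q\to B,\quad y\mapsto e\circ^1y,
$$
are maps of left modules and of right modules respectively. Both are sections of $\varepsilon$, hence weak equivalences.
\end{const}

\begin{defi}
Given operadic maps $g,h:Q\to R$, let ${}_gR_h$ be the bimodule $R$ on which $Q$ acts through $g$ on the left and through $h$ on the right. It is pointed by the unit $1$. We denote by
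$$
E(R)\subset\Operad(Q\,;R)\times\Operad(Q\,;R)\times\Seq(B\,;R)
$$
the subspace of triples $(g,h,\varphi)$ such that $\varphi:B\to{}_gR_h$ is a pointed bimodule map. A continuous map $K\to E(R)$ is the same thing as a point of $E(R^K)$.
\end{defi}

\begin{pro}\label{lift}
Let $q:R\to S$ be a fibration of operads, let $(g,h,\varphi)\in E(S)$, and let $\tilde h:Q\to R$ be an operadic map with $q\tilde h=h$. Then there is a triple $(\tilde g,\tilde h,\tilde\varphi)\in E(R)$ with $q\tilde g=g$ and $q\tilde\varphi=\varphi$. Moreover, $B$ is cofibrant as a right $Q$-module.
\end{pro}

\begin{proof}
\textit{Step 1: a right module over $B$.} Pull $q$ back along $g$ and along $\varphi$:
$$
Q'=Q\times_SR\qquad\text{and}\qquad B'=B\times_SR.
$$
The operad $Q'$ acts coordinatewise on the left of $B'$. The operad $Q$ acts on the right, through $\tilde h$ on the second coordinate. So $B'$ is a ($Q'$-$Q$) bimodule, pointed by $e'=(e,1)$. Since $\varphi\lambda=g$, we have
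\begin{equation}\label{pullback}
Q'=Q\times_BB',
\end{equation}
where $Q\to B$ is $\lambda$ and $Q'\to B'$ is $a\mapsto a(e',\ldots,e')$.

In $\Rmod_Q$, factor the map $y\mapsto e'\circ^1y$ as an acyclic cofibration followed by a fibration:
$$
Q\overset{j}{\longrightarrow}W\overset{p}{\longrightarrow}B'.
$$
Let $\pi:W\to B$ be the composite of $p$ with the projection. It is a fibration because $p$ and $q$ are, and it is acyclic because $\pi j=\lambda'$.

\smallskip
\textit{Step 2: an operad over $Q$.} Let $T\subset Q'\times\End(W)$ be the suboperad of pairs $(a,w)$ such that $p\,w=a\,p^{\otimes n}$. In other words,
$$
T(n)=Q'(n)\times_{\Rmod_Q(W^{\otimes n};B')}\Rmod_Q(W^{\otimes n}\,;W).
$$
We claim that the projection $T\to Q'\to Q$ is an acyclic fibration. By Lemma \ref{tensor}, $j^{\otimes n}:Q^{\otimes n}\to W^{\otimes n}$ is an acyclic cofibration. By \eqref{SM7} and \eqref{yoneda}, the map
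$$
\Rmod_Q(W^{\otimes n}\,;W)\longrightarrow\Rmod_Q(W^{\otimes n}\,;B')\times_{B'(n)}W(n)
$$
is an acyclic fibration. Pulling it back along $a\mapsto a\,p^{\otimes n}$ gives an acyclic fibration
$$
T(n)\longrightarrow Q'(n)\times_{B'(n)}W(n)=Q(n)\times_{B(n)}W(n),
$$
where the equality comes from \eqref{pullback}. The projection from the last space to $Q(n)$ is a pullback of $\pi$, so it is an acyclic fibration too. This proves the claim.

\smallskip
\textit{Step 3: two sections.} Since $Q$ is cofibrant, $T\to Q$ has an operadic section. It consists of a map $(id,\tilde g):Q\to Q'$, where $q\tilde g=g$, and a map $Q\to\End(W)$. The latter makes $W$ a $Q$-bimodule, which we point by $j(1)$. By the definition of $T$, the two coordinates of $p$,
$$
\pi:W\longrightarrow B\qquad\text{and}\qquad\pi':W\longrightarrow{}_{\tilde g}R_{\tilde h},
$$
are pointed bimodule maps. As $\pi$ is an acyclic fibration, it has a section $\sigma$ in pointed bimodules. Put $\tilde\varphi=\pi'\sigma$. Then $q\tilde\varphi=\varphi\pi\sigma=\varphi$, as required.

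Finally, run the construction with $q=id_Q$ and the triple $(id,id,\varepsilon)$. It exhibits $B$ as a retract of the cofibrant right module $W$.
\end{proof}

\subsection{The path space and its fibres}

\begin{thm}\label{path}
Let $R$ be an operad and put $X=\Operad(Q\,;R)$. The map $E(R)\to X\times X$, $(g,h,\varphi)\mapsto(g,h)$, is a Serre fibration, and both of its coordinates are weak equivalences.
\end{thm}

\begin{proof}
Consider a lifting problem for $E(R)\to X\times X$ against $D^k\to D^k\times[0,1]$. It consists of two operadic maps $Q\to R^{D^k\times[0,1]}$, which turn $R^{D^k\times[0,1]}\to R^{D^k}$ into an acyclic fibration of pointed bimodules, and a pointed bimodule map $B\to R^{D^k}$. This map lifts by Construction \ref{B}.

Proposition \ref{lift}, applied to the fibrations $R^{D^k}\to R^{S^{k-1}}$ for $k\geq0$, says that the second coordinate $E(R)\to X$ has the right lifting property against $S^{k-1}\to D^k$. It is therefore a weak equivalence. The map $g\mapsto(g,g,g\varepsilon)$ is a section of both coordinates, so the first one is a weak equivalence as well.
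\end{proof}

\begin{notat}\label{fibres}
Fix $x_0\in X$ and regard $R$ as the bimodule ${}_{x_0}R_{x_0}$. Let $E_0\subset E(R)$ be the subspace where $g=x_0$, based at $(x_0,x_0,x_0\varepsilon)$ and mapped to $X$ by $h$. Its fibre over $x_0$ is the space $F_\ast$ of pointed bimodule maps $B\to R$.
\end{notat}

\begin{cor}\label{loop}
The inclusions $F_\ast\to\Omega(X\,;E_0)\leftarrow\Omega X$ are weak equivalences. If $R(1)$ is weakly contractible, then so is the inclusion $F_\ast\to\Bimod_Q(B\,;R)$.
\end{cor}

\begin{proof}
By Theorem \ref{path}, $E_0\to X$ is a Serre fibration, so its fibre is weakly equivalent to its homotopy fibre. The space $E_0$ is a fibre of an acyclic fibration, so it is weakly contractible. This gives the second equivalence. Finally, evaluation at $e$ is a Serre fibration $\Bimod_Q(B\,;R)\to R(1)$ by \eqref{SM7}, and $F_\ast$ is its fibre over $1$.
\end{proof}

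\subsection{Change of operads}

\begin{pro}\label{change}
Let $\mu:Q\to O$ be a weak equivalence of operads, with $O$ $\Sigma$-cofibrant. The maps induced by $\varepsilon$ and $\mu$ have the following properties.
\begin{itemize}
\item[(i)] $O\circ_QB\to O$ is a cofibrant replacement, both in $\Bimod_{O\text{-}Q}$ and in $\Lmod_O$.
\item[(ii)] $O\circ_QB\circ_QO\to O$ is a cofibrant replacement in $\Bimod_O$.
\end{itemize}
Consequently, $\Bimod_Q(B\,;M)$ is a model of $\Bimod_O^h(O\,;M)$, naturally in the $O$-bimodule $M$.
\end{pro}

\begin{proof}
(i) By Theorem \ref{BM}(ii) and Lemma \ref{left}, $B$ is cofibrant as a left $Q$-module. So is $Q$, which is free. Thus $\varepsilon$ is a weak equivalence between cofibrant left modules. Since $O\circ_Q-$ is left Quillen, $O\circ_QB$ is cofibrant in both categories and $O\circ_QB\to O\circ_QQ=O$ is a weak equivalence.

(ii) Cofibrancy is preserved by the two extension functors. By Proposition \ref{lift}, $\varepsilon$ is also a weak equivalence between cofibrant right modules, so $B\circ_QO\to O$ is a weak equivalence. The composite of left $Q$-module maps
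$$
Q\overset{\lambda}{\longrightarrow}B\longrightarrow B\circ_QO\longrightarrow O
$$
is $\mu$. Hence $Q\to B\circ_QO$ is a weak equivalence. Its target is a cofibrant ($Q$-$O$) bimodule, and so a cofibrant left $Q$-module by Lemma \ref{left}. Applying $O\circ_Q-$ yields a weak equivalence $O\to O\circ_QB\circ_QO$, which is a section of the map in (ii).

The last assertion follows from (ii) by adjunction.
\end{proof}

\section{The \texorpdfstring{$\SC_1$}{SC1}-algebra associated with a two-coloured operad}\label{secSC}

\subsection{The functors \texorpdfstring{$\cR$ and $\cL$}{R and L}}

We recall the objects of \cite{Duc18} which occur in the statement.

\begin{defi}
An $\{o\,;c\}$-operad $O'$ restricts to operads $O'_o$ and $O'_c$ on its two colours. For operads $P$ and $Q$, let $P\oplus Q$ be the $\{o\,;c\}$-operad given by $P$ on the colour $o$ and by $Q$ on the colour $c$, with no other operations. Let $\Op[P\,;Q]$ be the category of $\{o\,;c\}$-operads under $P\oplus Q$. An object is an $\{o\,;c\}$-operad $O'$ with operadic maps $\tau_o:P\to O'_o$ and $\tau_c:Q\to O'_c$. The spaces
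$$
\cR(O')(n)=O'(c^n\,;o),
$$
where $c^n$ stands for $n$ inputs of colour $c$, form an ($O'_o$-$O'_c$) bimodule. This defines a functor $\cR:\Op[P\,;Q]\to\Bimod_{P\text{-}Q}$.
\end{defi}

\begin{const}\label{L}
Let $P[m]$ be the right $P$-module $k\mapsto P(k+m)$, with $P$ acting on the first $k$ inputs. For a ($P$-$Q$) bimodule $M$, put
\begin{equation}\label{Lformula}
\cL(M;P;Q)(c^n\,;c)=Q(n)\qquad\text{and}\qquad\cL(M;P;Q)(c^n,o^m\,;o)=(P[m]\circ_PM)(n).
\end{equation}
There is no operation with output $c$ and an input $o$, and other orders of the inputs are obtained by permutation. An operation with output $o$ is an expression $a(x_1,\ldots,x_k,-,\ldots,-)$, with $a\in P(k+m)$ and $x_i\in M$, taken modulo equivariance and the left action of $P$ on $M$. Composition at an input $o$ is that of $P$, and composition at an input $c$ is the right action of $Q$ on $M$. We recover $M$ for $m=0$, and the expressions with $k=0$ give the structure map from $P$.

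A bimodule map $\psi:M\to\cR(O')$ extends uniquely to a map $\cL(M;P;Q)\to O'$ in $\Op[P\,;Q]$, namely
$$
a(x_1,\ldots,x_k,-,\ldots,-)\longmapsto\tau_o(a)\big(\psi(x_1),\ldots,\psi(x_k),1_o,\ldots,1_o\big).
$$
So $\cL(-;P;Q)$ is left adjoint to $\cR$. It is left Quillen, because $\cR$ preserves fibrations and weak equivalences. We write $\cL(O)$ for $\cL(O;O;O)$.
\end{const}

\begin{notat}\label{kappa}
Let $\eta:\cL(O)\to O'$ be a map in $\Op[O\,;O]$, and let $u\in O'(c\,;o)$ be the image of $1\in O(1)=\cL(O)(c\,;o)$. For $a\in O(n)=\cL(O)(c^n\,;o)$, we have $u\circ_1\tau_c(a)=\eta(a)=\tau_o(a)(u,\ldots,u)$. Hence
$$
\kappa:O'_c\longrightarrow\cR(O'),\qquad x\longmapsto u\circ_1x,
$$
is a map of ($O$-$O'_c$) bimodules. For a cofibrant replacement $D\to\cL(O)$ in $\Op[O\,;\emptyset]$, restriction to the colour $c$ gives a map
$$
\rho:\ Y=\Op[O\,;\emptyset](D\,;O')\longrightarrow X=\Operad(D_c\,;O'_c).
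$$
Both spaces are based by means of $\eta$. The $\SC_1$-algebra in the theorem is $(\Omega X\,;\Omega(X\,;Y))$.
\end{notat}

\begin{rmk}\label{independence}
The choice of $D$ does not matter. For an operad $R$, let $R^+$ be the $\{o\,;c\}$-operad with $R^+_c=R$, with one-point spaces of operations of output $o$, and with nothing else. Since $D$ maps to $\cL(O)$, it has no operation with output $c$ and an input $o$. So maps $D\to R^+$ are just maps $D_c\to R$. As $R\mapsto R^+$ preserves acyclic fibrations, $D_c$ is cofibrant, and $X$ is a model of $\Operad^h(O\,;O'_c)$. Any two choices of $D$ map, over $\cL(O)$, to a third one for which $D\to\cL(O)$ is an acyclic fibration. These maps induce based weak equivalences on $X$ and $Y$ which commute with $\rho$.
\end{rmk}

\subsection{The relative delooping}

From now on, $O$ is $\Sigma$-cofibrant, $\mu:Q\to O$ is a cofibrant replacement, and $B$ is as in Construction \ref{B}.

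\begin{pro}\label{D}
Put $D=\cL(O\circ_QB\,;O\,;Q)$. The map $O\oplus Q\to D$ is a cofibration, and the map $D\to\cL(O)$ induced by $\varepsilon$ and $\mu$ is a cofibrant replacement in $\Op[O\,;\emptyset]$.
\end{pro}

\begin{proof}
Since $O\circ_QB$ is a cofibrant bimodule, $D$ is cofibrant in $\Op[O\,;Q]$. This is the first claim. The map $O\oplus\emptyset\to O\oplus Q$ is a cofibration, because a lifting problem for it is a lifting problem for $\emptyset\to Q$ on the colour $c$. So $D$ is cofibrant in $\Op[O\,;\emptyset]$.

On operations with output $c$, the map $D\to\cL(O)$ is the weak equivalence $\mu$. By \eqref{Lformula}, the operations with output $o$ depend only on the underlying left modules. On these operations, our map therefore agrees with
$$
\cL(O\circ_QB\,;O\,;\emptyset)\longrightarrow\cL(O\,;O\,;\emptyset).
$$
Now $\cL(-\,;O\,;\emptyset)$ is left Quillen on $\Lmod_O$, and $O\circ_QB\to O$ is a weak equivalence between cofibrant left modules by Proposition \ref{change}(i). Brown's lemma concludes the proof.
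\end{proof}

We use this $D$ in Notation \ref{kappa}. Then $X=\Operad(Q\,;O'_c)$, with base point $x_0=\tau_c\mu$. By the adjunctions for $\cL$ and $O\circ_Q-$, the space $Y$ consists of the pairs
\begin{equation}\label{Y}
\big(\,h:Q\to O'_c\ ,\ \psi:B\to{}_{\tau_o\mu}\cR(O')_h\,\big)
\end{equation}
formed by an operadic map and a $Q$-bimodule map. In these terms $\rho(h,\psi)=h$, and the base point of $Y$ is $(x_0,\kappa x_0\varepsilon)$.

\begin{cor}\label{relative}
The fibre of $\rho$ over $x_0$ is $\Bimod_Q(B\,;\cR(O'))$, and its inclusion into $\Omega(X\,;Y)$ is a weak equivalence.
\end{cor}

\begin{proof}
The fibre is read off from \eqref{Y}. The map $\rho$ is restriction along the cofibration $O\oplus Q\to D$, so it is a Serre fibration by \eqref{SM7}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{main}
Let $O$ be a $\Sigma$-cofibrant operad and let $\eta:\cL(O)\to O'$ be a map in $\Op[O\,;O]$. Suppose that $O'_c(1)$ is weakly contractible. Then the pair
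$$
\big(\,\Bimod_O^h(O\,;O'_c)\ ;\ \Bimod_O^h(O\,;\cR(O'))\,\big)
$$
is weakly equivalent to the $\SC_1$-algebra
$$
\Big(\,\Omega\Operad^h(O\,;O'_c)\ ;\ \Omega\big(\Operad^h(O\,;O'_c)\,;\Op[O\,;\emptyset]^h(\cL(O)\,;O')\big)\Big).
$$
Under this equivalence, composition with $\kappa$ corresponds to the inclusion of the loop space into the relative loop space.
\end{thm}

\begin{proof}
Use Notation \ref{fibres} with $R=O'_c$ and $x_0=\tau_c\mu$. By \eqref{Y}, the formula $(x_0,h,\varphi)\mapsto(h,\kappa\varphi)$ defines a based map $E_0\to Y$ over $X$. It gives a commutative diagram
$$
\xymatrix{
\Bimod_Q(B\,;O'_c)\ar[d]_{\kappa_\ast} & F_\ast\ar[l]_-{\simeq}\ar[r]^-{\simeq}\ar[d]_{\kappa_\ast} & \Omega(X\,;E_0)\ar[d]_{\kappa_\ast} & \Omega X\ar[l]_-{\simeq}\ar[d]\\
\Bimod_Q(B\,;\cR(O'))\ar@{=}[r] & \Bimod_Q(B\,;\cR(O'))\ar[r]^-{\simeq} & \Omega(X\,;Y)\ar@{=}[r] & \Omega(X\,;Y).
}
$$
The horizontal maps are weak equivalences by Corollaries \ref{loop} and \ref{relative}. The left column is the first pair of the statement, by Proposition \ref{change}. The right column is the second pair, by Proposition \ref{D} and Remark \ref{independence}.
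\end{proof}

The following case is the one applied in \cite{Duc18} to long embeddings and $(l)$-immersions, in combination with the $d$-fold delooping of \cite{DT}.

\begin{cor}
Let $O$ be a $\Sigma$-cofibrant operad, $O\to R$ an operadic map, and $R\to M$ a map of $R$-bimodules. If $R(1)$ is weakly contractible, then the pair $\big(\Bimod_O^h(O\,;R)\,;\Bimod_O^h(O\,;M)\big)$ is weakly equivalent to the $\SC_1$-algebra
$$
\Big(\,\Omega\Operad^h(O\,;R)\ ;\ \Omega\big(\Operad^h(O\,;R)\,;\Op[O\,;\emptyset]^h(\cL(O)\,;\cL(M;R;R))\big)\Big).
$$
\end{cor}

\begin{proof}
Regard $O'=\cL(M;R;R)$ as an object of $\Op[O\,;O]$ through $O\to R$. Then $O'_c=R$ and $\cR(O')=M$. Apply Theorem \ref{main} to the adjoint of the $O$-bimodule map $O\to R\to M$.
\end{proof}

\end{document}
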